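\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sol}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Multiple steady states and self-sustained oscillations\\ in the planar Broadwell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The planar Broadwell model in a rectangle has a steady state for all continuous nonnegative inflow data, as Cercignani, Illner, and Shinbrot proved in 1988. We show that this steady state need not be unique. For every rectangle and every $N$ there is an open set of positive inflow data admitting at least $N$ exponentially stable steady states. For another open set of time-independent inflow data there is a nonconstant time-periodic solution, and an open set of initial states produces bounded solutions that do not converge. In both cases the inflow data can be polynomials, and can be arbitrarily small in $L^p$ for any $p<\infty$.
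\end{abstract}

\emph{Key words:} Broadwell model, discrete Boltzmann equation, semilinear hyperbolic systems, inflow boundary conditions, non-uniqueness, exponential stability, periodic solutions

\emph{Mathematics Subject Classification: 35A02, 35B10, 35B35, 35L50, 76P05, 82C40}

\section{Introduction}

The \emph{planar Broadwell model}
\begin{equation}\label{B}
(\partial_t\pm\partial_x)u^\pm=v^+v^--u^+u^-,\qquad
(\partial_t\pm\partial_y)v^\pm=u^+u^--v^+v^-
\end{equation}
describes a gas whose molecules move with unit speed parallel to the coordinate axes. A head-on collision turns a horizontal pair of molecules into a vertical pair, and conversely. This is the standard multidimensional discrete velocity model of the Boltzmann equation; see \cite{Br,PI}. Its basic boundary value problem prescribes the density of the entering molecules on each side of a rectangle. A solution that does not depend on $t$ is called a \emph{steady state}.

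Cercignani, Illner, and Shinbrot \cite{CIS} proved that a steady state exists for continuous nonnegative inflow data of any size. Their proof, like the later existence proofs for large data, rests on compactness and leaves two questions open. Do the inflow data determine the steady state? Does a bounded solution with time-independent inflow always approach a steady state?

We answer both questions in the negative, in every rectangle and for open sets of strictly positive continuous data. Our data contain two thin channels, in each of which two dense beams meet head-on and form a sharp front. The position of such a front responds to an exponentially small imbalance of the beams. Weak beams in the rest of the rectangle make this imbalance depend on the positions of the fronts. We prove that the gas then follows an explicit planar system of ordinary differential equations, up to a small error in the vector field, for all time.

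Section~\ref{sec:set} contains the precise statements. The fronts and the inflow data are described in Section~\ref{sec:ex}. In Section~\ref{sec:red} we derive a priori estimates and use them to justify the planar system. The two theorems are deduced in Section~\ref{sec:proofs}.

\paragraph{Previous work}
Arkeryd and Nouri extended the existence theorem of \cite{CIS} to renormalized solutions with unbounded inflow data \cite{AN1} and to other planar models \cite{AN2,AN3}. Explicit stationary solutions of \eqref{B} are constructed in \cite{Bo,BT,Il}. For the one-dimensional Broadwell model with reflecting walls, convergence to equilibrium is proved in \cite{AI}.

The closest result known to us is due to Bobylev, Gabetta, and Pareschi \cite{BGP}. They found two explicit stationary solutions of a problem for \eqref{B} in a half-infinite channel with an infinitely small hole. Their computations for the evolution problem indicated a unique asymptotic behavior. That problem has an unbounded domain and a singular boundary condition. For the inflow problem of \cite{CIS} we know of no earlier example with two steady states or with a persistent oscillation.

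Our proof uses several known ideas. The exponential sensitivity and slow motion of shock layers in an interval are studied in \cite{LO,RW} for the Burgers equation and in \cite{St} for a relaxation system. The substitution \eqref{psi} is the Cole--Hopf type linearization of two-velocity models due to Ruijgrok and Wu \cite{RuW}. Bounding integrals along characteristics by means of a conservation law, as in Lemma~\ref{lem:short}, is classical in one dimension; see, e.g., \cite{Be}. Kmit and Lyul'ko \cite{KL} treat small perturbations of hyperbolic problems whose solutions vanish in finite time, gaining one power of the size of the perturbation in each extinction period. We use this iteration in Step~3 of Lemma~\ref{lem:five}. The periodic solution is found by projecting a set of entire solutions injectively into the plane, a method due to Smith \cite{Sm}.

\section{Setting and main results}\label{sec:set}

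\paragraph{Notation}
By $\|\cdot\|$ we denote the supremum norm of a function on its domain, taking the maximum over the components. If the function depends on time, then $\|q(t)\|$ is the norm at time $t$. The Euclidean norm in $\R^2$ is $|\cdot|$. We write
\[
f=(u^+,u^-,v^+,v^-),\qquad R=u^+u^-,\qquad P=v^+v^-.
\]

\paragraph{The inflow problem}
We consider \eqref{B} in $\Omega=[0,1]\times[0,H]$, where $0<H\le1$. Every rectangle with sides parallel to the axes, and every positive constant in front of the collision term, reduces to this case by scaling and, if necessary, exchanging $x$ and $y$. The boundary conditions are
\begin{equation}\label{BC}
\begin{aligned}
u^+(t,0,y)&=a^+(y),& u^-(t,1,y)&=a^-(y),\\
v^+(t,x,0)&=b^+(x),& v^-(t,x,H)&=b^-(x).
\end{aligned}
\end{equation}
The inflow data $(a,b)$ are nonnegative elements of the Banach space
\[
\mathcal B=C([0,H])^2\times C([0,1])^2.
\]
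Given $(a,b)$, let $X$ be the set of nonnegative $f\in C(\Omega)^4$ satisfying \eqref{BC}, with the supremum metric.

\paragraph{Integration along characteristics}
A \emph{solution} is a continuous function that satisfies \eqref{BC} and each equation of \eqref{B} integrated along its characteristics. Every characteristic crosses $\Omega$ in time at most $1$. By the usual Picard iteration, each initial state in $X$ gives a unique local solution. It stays in $X$ and can be continued as long as it is bounded. On bounded time intervals, bounded solutions depend Lipschitz continuously on their initial states.

Treating the loss term with an integrating factor gives, for example,
\begin{equation}\label{expform}
\begin{gathered}
u^-(t,0,y)=a^-(y)I(1)+\int_0^1P(t-x,x,y)\,I(x)\,dx\qquad(t\ge1),\\
I(x)=\exp\Big(-\int_0^xu^+(t-\xi,\xi,y)\,d\xi\Big).
\end{gathered}
\end{equation}
The same device shows that nonnegative steady states and periodic solutions are strictly positive whenever the inflow data are.

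\begin{defn}
A steady state $f^*\in X$ is \emph{exponentially stable} if there are $C,\nu>0$ such that every solution starting in a neighborhood of $f^*$ in $X$ is global and satisfies
\[
\|f(t)-f^*\|\le Ce^{-\nu t}\|f(0)-f^*\|,\qquad t\ge0.
\]
\end{defn}

\paragraph{Our results}
Fix arbitrary $H\in(0,1]$, $p\in[1,\infty)$, and $\alpha>0$.

\begin{thm}\label{thm:mult}
For every $N\in\mathbb N$ there is a nonempty open subset of $\mathcal B$, consisting of strictly positive data of $L^p$-norm less than $\alpha$, for each element of which the problem \eqref{B}, \eqref{BC} has at least $N$ distinct, strictly positive, exponentially stable steady states.
\end{thm}

\begin{thm}\label{thm:osc}
There is a nonempty open subset of $\mathcal B$, consisting of strictly positive data of $L^p$-norm less than $\alpha$, for each element of which the following holds.

{\rm(i)} All solutions starting in some nonempty open subset of $X$ are global and bounded, and have no limit as $t\to\infty$, even in the sense of distributions.

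{\rm(ii)} The problem \eqref{B}, \eqref{BC} has a strictly positive time-periodic solution that is not a steady state.
\end{thm}

\begin{rem}
Since the sets are open, they contain polynomial data. For data that are small in the supremum norm, the contraction principle gives exactly one small steady state. The solutions constructed below are, like their data, as small in $L^p$ as we wish. Hence that uniqueness statement fails in every $L^p$ with $p<\infty$. We do not assert that the periodic solution is orbitally stable.
\end{rem}

\section{Examples and comments}\label{sec:ex}

Fix $K_0>0$ and $M\ge3$ with $\sinh M\ge3K_0+1$. Fix also continuous functions $\gamma^\pm\ge0$ with integral $1$ such that
\[
\supp\gamma^-\subset(2H/5,3H/5),\qquad \supp\gamma^+\subset(4H/5,H).
\]
The construction depends on two numbers $K^\pm\in[0,K_0]$ and a large parameter $\la$. Set
\begin{equation}\label{param}
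\eta=e^{-\la/20},\qquad h=\la\eta^7,\qquad \eps=\eta^3h=\la\eta^{10},\qquad \nu=\eps/\la^2,\qquad \delta=\eta^{1/3}.
\end{equation}
Constants $C$ depend only on $H,K_0,M,\gamma^\pm$, while constants $C_\la$ may also depend on $\la$. We write $O(s)$ for a quantity bounded in modulus by $Cs$, and $O_*(s)$ for one bounded by $C\la^Cs$. In Sections~\ref{sec:ex} and~\ref{sec:red} all statements are made for sufficiently large $\la$, uniformly in $K^\pm$.

\subsection{Opposite beams leave a front almost free to move}

\begin{ex}
For every $z$, the functions
\[
U_z^\pm(x)=\frac{\la}{1+\exp\big(\pm(\la(x-\frac12)-z)\big)}
\]
satisfy $\pm\partial_xU_z^\pm=-U_z^+U_z^-$ and $U_z^++U_z^-=\la$. For real $z$ they describe two beams that meet at $x=\frac12+z/\la$. Note that $U_z^-(1-x)=U_{-z}^+(x)$.
\end{ex}

We need these functions for complex $z$ with $|\re z|\le M+2$ and $|\im z|\le2/\la$. Then $|\arg U_z^\pm|\le 2/\la$, and
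\begin{equation}\label{U1}
|U_z^\pm|\le\la,\quad |\partial_zU_z^\pm|\le\la,\quad |U_z^\pm|-\re U_z^\pm\le\frac2\la,\quad
|U_z^+U_z^-|\le C\la^2e^{-\la|x-1/2|}.
\end{equation}
The inflow values hardly depend on $z$:
\begin{equation}\label{U2}
U_z^+(0)=\la+O_*(\eta^{10}),\qquad U_z^-(1)=\la+O_*(\eta^{10}).
\end{equation}
Direct integration gives
\begin{equation}\label{U3}
\exp\Big(-\int_0^xU_z^+\Big)=\frac{e^{-\la x}+\eta^{10}e^{-z}}{1+\eta^{10}e^{-z}},\qquad
\frac12\int_0^1(U_z^+-U_z^-)\,dx=z+O(\eta^{10}).
\end{equation}
The density $e^\xi/(1+e^\xi)^2$ has Fourier transform $\pi k/\sinh(\pi k)$. Therefore
\begin{equation}\label{U4}
\int_\R\big(1+\sin\la(x-\tfrac12)\big)U_z^+U_z^-\,dx=\la(1+c_0\sin z),\qquad c_0=\frac{\pi}{\sinh\pi},
\end{equation}
first for real $z$ and then by analytic continuation.

\subsection{The inflow data are explicit}

We divide $[0,H]$ into two \emph{channels}
\[
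J_k=[kH/3,\;kH/3+h]\quad(k=1,2),\qquad J=J_1\cup J_2,
\]
the set $Y=\{y\in[0,H]:\operatorname{dist}(y,J)\ge\eta^{20}\}$, and the closure $J'$ of the remainder. The set $J'$ consists of four intervals of length $\eta^{20}$. It is needed only to make the data continuous.

Put $\Gamma^\pm=2K^\pm/c_0$ and define
\begin{equation}\label{a0}
\begin{aligned}
&a_0^\pm=\eta\,\Gamma^\pm\gamma^\pm&&\text{on }Y,\\
&a_0^+=\la-2\eps\Gamma^+,\qquad a_0^-=\la-\eps\Gamma^-1_{J_2}&&\text{on }J,
\end{aligned}
\end{equation}
with linear interpolation on $J'$. Let $b_0^\pm:[0,1]\to[0,2\eta]$ be continuous functions with
\begin{equation}\label{b0}
b_0^+=\begin{cases}\eta&\text{on }[0,\frac15],\\ 0&\text{on }[\frac14,1],\end{cases}\qquad
b_0^-=\begin{cases}0&\text{on }[0,\frac14],\\ \eta\big(1+\sin\la(x-\frac12)\big)&\text{on }[\frac25,\frac35],\\ \eta&\text{on }[\frac45,1].\end{cases}
\end{equation}
The weak beams do not collide with each other:
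\begin{equation}\label{disj}
b_0^+b_0^-=0\ \text{ on }[0,1],\qquad a_0^+a_0^-=0\ \text{ on }Y.
\end{equation}

From now on $(a,b)$ is an arbitrary element of the nonempty open set
\[
\mathcal U_\la=\big\{(a,b)\in\mathcal B:\ a^\pm>0,\ b^\pm>0,\ \|(a,b)-(a_0,b_0)\|<\eta^{12}\big\}.
\]
These data are bounded by $\la+1$, and are $O(\eta)$ outside a set of measure $O_*(\eta^7)$. Their $L^p$-norms are therefore less than $\alpha$ once $\la$ is large.

\subsection{The weak beams close a feedback loop}

The following description only explains the choice of the data. The front in $J_k$, located at $\frac12+z_k/\la$, emits molecules upwards. They collide with the beam $b_0^-$ at a total rate proportional to $1+c_0\sin z_k$. The products travel horizontally and collide with the weak beams $a_0^\pm$. The new products travel vertically back to the channels, where they collide with $b_0^\pm$ near $x=0$ and $x=1$. This changes the balance of the dense beams by an amount of order $\eps$. The outcome is the approximate equation $z'=\eps F(z)$ for $z=(z_1,z_2)$, where
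\begin{equation}\label{F}
\begin{aligned}
F_1(z)&=K^+(\sin z_1+\sin z_2)-\sinh z_1,\\
F_2(z)&=K^+(\sin z_1+\sin z_2)-K^-\sin z_1-\sinh z_2.
\end{aligned}
\end{equation}
The precise statements are Lemmas~\ref{lem:global} and~\ref{lem:diff}.

\section{Reduction to a planar system}\label{sec:red}

\subsection{A priori estimates on a horizontal line}

For fixed $y$ and a given continuous source $P$, the horizontal densities solve
\begin{equation}\label{line}
(\partial_t\pm\partial_x)u^\pm=P-u^+u^-,\qquad u^+(t,0)=a^+,\quad u^-(t,1)=a^-.
\end{equation}
We allow complex values here. Subtracting the equations gives
\begin{equation}\label{cons}
\partial_t(u^+-u^-)+\partial_x(u^++u^-)=0
\end{equation}
in the sense of distributions. Hence there is a nonvanishing $C^1$-function $\psi$, unique up to a constant factor, with
\begin{equation}\label{psi}
2\partial_t\psi=(u^++u^-)\psi,\qquad 2\partial_x\psi=(u^--u^+)\psi.
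\end{equation}
It satisfies
\begin{equation}\label{psi2}
(\partial_t\pm\partial_x)\psi=u^\mp\psi,\qquad(\partial_t\pm\partial_x)(u^\pm\psi)=P\psi.
\end{equation}

The difference $\phi=u-\tilde u$ of two solutions with sources $P$ and $\tilde P$ solves
\begin{equation}\label{lin}
(\partial_t\pm\partial_x)\phi^\pm=q-c^-\phi^+-c^+\phi^-,
\end{equation}
where $c=(u+\tilde u)/2$ and $q=P-\tilde P$. Although $c$ will be of size $\la$, solutions of \eqref{lin} grow by at most a factor $C\la$ in bounded time.

\begin{lem}\label{lem:short}
Let $\phi$ be a continuous solution of \eqref{lin} on $[0,T]\times[0,1]$, $T\le5$, whose inflow values are bounded by $\beta$. Suppose that $c$ and $q$ are continuous, $|c^\pm|\le2\la$, and $|c^\pm|-\re c^\pm\le1$. Then
\[
\|\phi(t)\|\le C\la\big(\|\phi(0)\|+\beta+\|q\|\big),\qquad 0\le t\le T.
\]
For $t\ge1$ the norm $\|\phi(0)\|$ can be replaced by $\|\phi(0)\|_{L^1}$.
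\end{lem}

\begin{proof}
Along the characteristics,
\begin{equation}\label{abs}
(\partial_t\pm\partial_x)|\phi^\pm|\le|q|-\re c^\mp\,|\phi^\pm|+|c^\pm||\phi^\mp|.
\end{equation}
Adding the two inequalities, we obtain
\begin{equation}\label{abs2}
\partial_t\big(|\phi^+|+|\phi^-|\big)+\partial_x\big(|\phi^+|-|\phi^-|\big)\le2|q|+|\phi^+|+|\phi^-|.
\end{equation}
Let $\Sigma=\|\phi(0)\|_{L^1}+\beta+\|q\|$. Integration in $x$ and Gronwall's lemma give $\|\phi(t)\|_{L^1}\le C\Sigma$.

Now fix $(t,x)$ and integrate \eqref{abs2} over the set of $(s,\xi)$ with $0\le\xi\le1$ and $0\le s\le t-|x-\xi|$. Its upper boundary consists of the two backward characteristics through $(t,x)$. The flux through the characteristic of $\partial_t\pm\partial_x$ is $2\int|\phi^\mp|\,d\xi$, so both of these integrals are at most $C\Sigma$. We insert this into \eqref{abs} and use $-\re c^\mp\le1$. It follows that $|\phi^\pm(t,x)|$ is at most $C\la\Sigma$ plus $C$ times the value of $|\phi^\pm|$ at the foot of the characteristic. For $t\ge1$ the foot lies on the inflow boundary.
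\end{proof}

On the lines $y\in J'$ the inflow takes intermediate values, and we need a long-time estimate that covers all of them. Write
\[
[q]_t=\sup_{0\le s\le t}e^{-\nu(t-s)}\|q(s)\|.
\]
We will repeatedly use that $[q]_s\le e^{\nu(t-s)}[q]_t$ for $s\le t$.

\begin{lem}\label{lem:long}
Let $u,\tilde u$ solve \eqref{line} for $t\ge0$ with the same $a^\pm\in[0,\la+1]$, with sources $P,\tilde P$ taking values in $[0,1]$, and with initial values in $[0,\la+2]$. Then
\[
\|(u-\tilde u)(t)\|\le C\la\Big(e^{-\nu t}\|(u-\tilde u)(0)\|+\nu^{-1}[P-\tilde P]_t\Big).
\]
\end{lem}

\begin{proof}
Join the two pairs (initial value, source) by a segment. The corresponding solutions take values in $[0,\la+3]$ and depend smoothly on the parameter. Let $u$ now denote any one of them. The derivative $\phi$ with respect to the parameter solves \eqref{lin} with $c=u$, $q=P-\tilde P$, and zero inflow. It suffices to estimate $\phi$.

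For $t\ge1$ define
\[
\tau^+(t)=\frac{\psi(t-1,0)}{\psi(t,1)},\qquad\tau^-(t)=\frac{\psi(t-1,1)}{\psi(t,0)}.
\]
By \eqref{psi2}, $\tau^\pm(t)=\exp(-\int u^\mp)$, where the integral is taken along the characteristic of $\partial_t\pm\partial_x$ that leaves the interval at time $t$. Put $\tau_0=e^{-3}\eta^{10}$.

\smallskip
\emph{Claim. There is $t_0\in[1,5]$ such that $\tau^+\ge\tau_0$ on $[t_0,t_0+2]$ or $\tau^-\ge\tau_0$ on $[t_0,t_0+2]$.}

By symmetry we may assume $a^+\ge a^-$. As in \eqref{expform}, we have $u^+(t,1)\le a^+\tau^+(t)+1$. Hence $u^+(t,1)\le2$ whenever $\tau^+(t)\le\eta^{10}$. At such times \eqref{psi} gives
\[
(\log\tau^+)'(t)=\tfrac12\big(a^++u^-(t-1,0)-a^--u^+(t,1)\big)\ge-1.
\]
So if $\tau^+(t_0)\ge\eta^{10}$ for some $t_0\in[1,5]$, then $\tau^+\ge e^{-2}\eta^{10}$ on $[t_0,t_0+2]$. Otherwise $\tau^+<\eta^{10}$ and $u^+(\cdot,1)\le2$ on $[1,5]$. In that case, for $t\in[2,4]$,
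\[
\tau^-(t)\,\tau^+(t+1)=\frac{\psi(t-1,1)}{\psi(t+1,1)}
=\exp\Big(-\frac12\int_{t-1}^{t+1}\big(a^-+u^+(s,1)\big)ds\Big)\ge e^{-\la-3}=e^{-3}\eta^{20}.
\]
Thus $\tau^-\ge\tau_0$ on $[2,4]$, and the claim is proved.

\smallskip
If $q=0$, then $n=(\phi^+,-\phi^-)$ solves
\[
(\partial_t\pm\partial_x)n^\pm=-u^\mp n^\pm+u^\pm n^\mp
\]
with zero inflow. The evolution family of this system on $L^1(0,1)^2$ preserves positivity, and the mass $\int(n^++n^-)\,dx$ changes only through the outflow. Let $n\ge0$ and suppose that the claim holds with $\tau^+$; the other case is symmetric. Set $G=\int_{t_0}^{t_0+1}\!\int_0^1u^+n^-\,dx\,dt$. Integration along the characteristics gives
\[
\int_{t_0}^{t_0+2}n^+(t,1)\,dt\ge\tau_0\Big(\int_0^1n^+(t_0,x)\,dx+G\Big),\qquad
\int_{t_0}^{t_0+1}n^-(t,0)\,dt\ge\int_0^1n^-(t_0,x)\,dx-G.
\]
Add $\tau_0$ times the second inequality to the first. We see that at least the fraction $\tau_0$ of the mass leaves during $[t_0,t_0+2]$.

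The argument applies from any initial time. The evolution family therefore contracts the $L^1$-norm by the factor $1-\tau_0$ over each time interval of length $7$. Since $\tau_0/7\ge2\nu$, its norm between times $s$ and $t$ is at most $2e^{-2\nu(t-s)}$. For general $q$, Duhamel's formula yields
\[
\|\phi(t)\|_{L^1}\le C\big(e^{-\nu t}\|\phi(0)\|+\nu^{-1}[q]_t\big).
\]
It remains to apply Lemma~\ref{lem:short} on $[t-1,t]$, or on $[0,t]$ if $t<1$.
\end{proof}

\subsection{Evolution over five units of time}

We measure the position of the front on the line $y\in J$ by
\[
m(t,y)=\frac12\int_0^1(u^+-u^-)(t,x,y)\,dx;
\]
compare \eqref{U3}. By \eqref{cons}, its time derivative is
\begin{equation}\label{mdot}
m'=\tfrac12\big(a^+-a^-+u^-(t,0,y)-u^+(t,1,y)\big).
\end{equation}

Let $f^\flat$ be obtained from $f$ by restricting $u^\pm$ to $y\in J\cup Y$. For $\mu\in C(J)$ let $\Phi(\mu)$ be the function of this type with $v^\pm=b^\pm$ in $\Omega$, with $u^\pm=a^\pm$ for $y\in Y$, and with
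\[
u^+=U^+_{\mu(y)}(x)-U^+_{\mu(y)}(0)+a^+(y),\qquad u^-=U^-_{\mu(y)}(x)-U^-_{\mu(y)}(1)+a^-(y)
\]
for $y\in J$. It satisfies the boundary conditions. Define also $\FF(\mu)\in C(J)$ by
\begin{equation}\label{FF}
\FF(\mu)=K^+(s_1+s_2)-K^-s_11_{J_2}-\sinh\mu,\qquad s_k=\frac1h\int_{J_k}\sin\mu\,dy.
\end{equation}
The two errors to be controlled are
\[
Z=f^\flat-\Phi(m),\qquad E=\eps^{-1}m'-\FF(m).
\]
Note that $Z$ has zero inflow values.

In the \emph{truncated problem} we keep the equations for $u^\pm$ only for $y\in J\cup Y$. In the equations for $v^\pm$ we replace $R$, for $y\in J'$, by a given continuous function $g(t,x,y)$. This is a closed problem for $f^\flat$. A solution of the full problem solves it with $g=R|_{J'}$.

We study the truncated problem for complex data, so that Cauchy's inequality will later provide Lipschitz bounds. Let $\mathcal D$ be the set of triples $(\mu,Z_0,g)$ of continuous complex functions, where $Z_0$ has zero inflow values and $g$ is defined for $0\le t\le5$, such that
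\[
\|\re\mu\|<M+1,\qquad\|\im\mu\|<1/\la,\qquad\|Z_0\|<\eta^6,\qquad\|g\|<\eta^{-10}.
\]

\begin{lem}\label{lem:five}
For $(\mu,Z_0,g)\in\mathcal D$ the truncated problem with initial value $\Phi(\mu)+Z_0$ has a unique solution on $[0,5]$, which depends holomorphically on $(\mu,Z_0,g)$. For $0\le t\le5$,
\begin{equation}\label{crude}
\|Z(t)\|+\|m(t)-\mu\|=O_*(\|Z_0\|+\eta^7),\qquad P=O_*(\eta^7).
\end{equation}
Moreover,
\begin{equation}\label{fine}
Z(5)=O_*(\eta^7),\qquad E(5)=O_*(\eta).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. Existence and \eqref{crude}.}
Let $w$ consist of $v^\pm-b_0^\pm$ in $\Omega$ and $u^\pm-a_0^\pm$ for $y\in Y$. Let $\phi=u-U_\mu$ for $y\in J$. Consider a time interval $[0,T]\subset[0,5]$ on which the local solution exists and $\|w\|,\|\phi\|\le\eta^5$. By \eqref{disj} we have, pointwise,
\begin{equation}\label{gain}
|P|\le C\eta\max_\pm|v^\pm-b_0^\pm|,\qquad |R|\le C\eta\max_\pm|u^\pm-a_0^\pm|\quad\text{for }y\in Y.
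\end{equation}
For $y\in J$ we have $|R|\le C\la^2$, and the integral of $|g|$ along a vertical characteristic is at most $4\eta^{10}$. Integration along the characteristics gives
\[
\|w\|\le\|Z_0\|+\eta^{12}+C\eta\|w\|+C\la^2h+4\eta^{10}.
\]
Hence $\|w\|=O_*(\|Z_0\|+\eta^7)$ and $P=O_*(\eta^7)$.

On each line $y\in J$, the function $\phi$ solves \eqref{lin} with $q=P$ and $c=(u+U_\mu)/2$. By \eqref{U1} and \eqref{U2}, Lemma~\ref{lem:short} applies with $\beta=O_*(\eta^{10})$. It gives $\|\phi\|=O_*(\|Z_0\|+\eta^7)$. Both bounds are $O_*(\eta^6)$ and improve the assumed bound $\eta^5$. So the solution exists on $[0,5]$ and satisfies them there. Together with \eqref{U1}--\eqref{U3}, they imply \eqref{crude}. The integral equations are of Volterra type with a polynomial nonlinearity, so holomorphic dependence follows from the implicit function theorem.

\smallskip
\emph{Step 2. Relaxation in the channels.}
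Fix $y\in J$ and omit it from the notation. Since $u=U_\mu+O_*(\eta^6)$, the function $I$ in \eqref{expform} satisfies, by \eqref{U3},
\[
I(x)=(e^{-\la x}+\eta^{10}e^{-\mu})(1+O_*(\eta^6)).
\]
Using also the symmetric formula at $x=1$, we find for $t\ge1$ that
\begin{equation}\label{leak}
\begin{aligned}
u^-(t,0)&=\eps e^{-\mu}+\int_0^1P(t-x,x)\,e^{-\la x}dx+O_*(\eta^{13}),\\
u^+(t,1)&=\eps e^{\mu}+\int_0^1P(t-x,1-x)\,e^{-\la x}dx+O_*(\eta^{13}).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{ends}
u^++u^-=\la+O_*(\eta^7)\qquad\text{for }x\in\{0,1\},\ t\ge1.
\end{equation}

Let $\bar m=m(5)$. By \eqref{psi}, $\psi(t,0)/\psi(t,1)=e^{m(t)}$. So we can normalize $\psi$ by $\psi(5,0)=e^{\bar m/2}$ and $\psi(5,1)=e^{-\bar m/2}$. Put
\[
\psi^+=e^{(\bar m+\la(t-5-x))/2},\qquad\psi^-=e^{(-\bar m+\la(t-6+x))/2},\qquad\psi^0=\psi^++\psi^-.
\]
Then $\la\psi^\pm=U^\pm_{\bar m}\psi^0$ and $|\psi^+|+|\psi^-|\le2|\psi^0|$. The function $\psi^0$ satisfies \eqref{psi} with $U_{\bar m}$ in place of $u$. Since $u-U_{\bar m}=O_*(\eta^6)$ and $\psi/\psi^0=1+O(\eta^{10})$ at $(5,0)$, we get $|\psi|\le2|\psi^0|$ on $[0,5]\times[0,1]$.

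By \eqref{psi} and \eqref{ends}, for $1\le t\le5$,
\[
\psi(t,0)=\psi^+(t,0)(1+O_*(\eta^7)),\qquad\psi(t,1)=\psi^-(t,1)(1+O_*(\eta^7)).
\]
We integrate the second identity in \eqref{psi2} from the inflow boundary. The function $\psi^\pm$ is constant along the characteristics of $\partial_t\pm\partial_x$, and $|\psi^+|+|\psi^-|$ is nondecreasing along both families. Therefore
\[
u^\pm\psi=\la\psi^\pm+O_*(\eta^7)|\psi^0|\qquad\text{for }2\le t\le5.
\]
The sum of these two relations reads $2\partial_t\psi=2\partial_t\psi^0+O_*(\eta^7)|\psi^0|$. Integrating over $[4,5]$ and using $\psi^0(4,x)=\eta^{10}\psi^0(5,x)$, we get $\psi(5,x)=\psi^0(5,x)(1+O_*(\eta^7))$. Hence
\begin{equation}\label{relax}
u^\pm(5,x)=U^\pm_{\bar m}(x)+O_*(\eta^7).
\end{equation}

\smallskip
\emph{Step 3. The weak fields.}
Define
\[
V^+(x,y)=\int_{J\cap[0,y]}(U^+_{\mu(y')}U^-_{\mu(y')})(x)\,dy',\qquad
S(y)=\int_0^1b_0^-(x)V^+(x,y)\,dx,
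\]
and define $V^-$ like $V^+$ with $J\cap[y,H]$ in place of $J\cap[0,y]$. We call the set $|x-\frac12|\ge\frac14$ the \emph{outer zone}. By \eqref{U1}, $V^\pm=O_*(\eta^7)$ everywhere and $V^\pm=O_*(\eta^{12})$ in the outer zone. Also $S=O_*(\eta^8)$. With $\sigma_k=1+c_0s_k$, the formulas \eqref{U1}, \eqref{U4}, and \eqref{b0} give
\begin{equation}\label{S}
S=\eta\la h\,\sigma_1+O_*(\eta^{10})\ \text{ on }\supp\gamma^-,\qquad
S=\eta\la h\,(\sigma_1+\sigma_2)+O_*(\eta^{10})\ \text{ on }\supp\gamma^+.
\end{equation}

For $t\ge1$ every backward characteristic reaches the inflow boundary, so the initial value no longer occurs in the integral equations. For $y\in J$ we have $R=U_\mu^+U_\mu^-+O_*(\eta^6)$. Thus
\begin{equation}\label{weak}
\begin{aligned}
v^\pm&=b_0^\pm+V^\pm+\int(1_YR-P)+O_*(\eta^{10}),\\
u^\pm&=a_0^\pm+\int(P-R)+O(\eta^{12})\qquad(y\in Y).
\end{aligned}
\end{equation}
The integrals are taken along the respective backward characteristics and involve only times in $[t-1,t]$. We apply \eqref{weak} and \eqref{gain} four times, starting from the bounds $P,\,1_YR=O_*(\eta^7)$ of Step~1.

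(a) For $t\ge1$ we get $w=O_*(\eta^7)$, and hence $P,\,1_YR=O_*(\eta^8)$. Together with \eqref{relax} and \eqref{U2}, this proves $Z(5)=O_*(\eta^7)$.

(b) For $t\ge2$ we get $v^\pm=b_0^\pm+V^\pm+O_*(\eta^8)$, and $u^\pm=a_0^\pm+O_*(\eta^8)$ for $y\in Y$. Since $b_0^+$ is supported in the outer zone,
\[
P=b_0^-V^++O_*(\eta^9),\qquad 1_YR=O_*(\eta^9).
\]
In particular, $P=O_*(\eta^9)$ in the outer zone.

(c) For $t\ge3$ we get $v^\pm=b_0^\pm+O_*(\eta^9)$ and $P=O_*(\eta^{10})$ in the outer zone. For $y\in Y$, up to errors $O_*(\eta^9)$, the pair $(u^+,u^-)$ equals $(a_0^+,a_0^-+S)$ if $x\le\frac14$, and $(a_0^++S,a_0^-)$ if $x\ge\frac34$. By \eqref{disj}, for $y\in Y$,
\[
R=a_0^+S+O_*(\eta^{10})\quad(x\le\tfrac14),\qquad R=a_0^-S+O_*(\eta^{10})\quad(x\ge\tfrac34).
\]

(d) Let $t\ge4$ and $y\in J$. The support of $\gamma^+$ lies above both channels, and that of $\gamma^-$ lies between them. So (c), \eqref{S}, and \eqref{weak} give
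\[
\begin{aligned}
v^-&=\eta^2\la h\,\Gamma^+(\sigma_1+\sigma_2)+O_*(\eta^{10}),&v^+&=\eta+O_*(\eta^9)&&(x\le\tfrac15),\\
v^+&=\eta^2\la h\,\Gamma^-\sigma_11_{J_2}+O_*(\eta^{10}),&v^-&=\eta+O_*(\eta^9)&&(x\ge\tfrac45).
\end{aligned}
\]
Since $\eta^3h=\eps$, it follows that
\begin{equation}\label{Pends}
P=\begin{cases}\la\eps\,\Gamma^+(\sigma_1+\sigma_2)+O_*(\eta^{11}),&x\le\frac15,\\
\la\eps\,\Gamma^-\sigma_11_{J_2}+O_*(\eta^{11}),&x\ge\frac45.\end{cases}
\end{equation}

\smallskip
\emph{Step 4. The speed of the fronts.}
We insert \eqref{Pends} into \eqref{leak} at $t=5$. The parts of the integrals with $x\ge\frac15$ are $O_*(\eta^{12})$, because $e^{-\la/5}=\eta^4$ and $P=O_*(\eta^8)$. Now \eqref{mdot} becomes
\[
2m'(5)=a_0^+-a_0^-+\eps\big(\Gamma^+(\sigma_1+\sigma_2)-\Gamma^-\sigma_11_{J_2}-2\sinh\mu\big)+O_*(\eta^{11}).
\]
By \eqref{a0}, $a_0^+-a_0^-=\eps(\Gamma^-1_{J_2}-2\Gamma^+)$. This cancels the constant terms of the $\sigma_k$. As $c_0\Gamma^\pm=2K^\pm$, we obtain $m'(5)=\eps\FF(\mu)+O_*(\eta^{11})$. Finally, $m(5)-\mu=O_*(\eta^6)$, so $E(5)=O_*(\eta)$.
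\end{proof}

\subsection{Global solutions and their differences}

We return to nonnegative solutions of the full problem. Split $m$ into its averages and the remainder:
\[
z_k=\frac1h\int_{J_k}m\,dy,\qquad\om=m-z_k\ \text{ on }J_k,\qquad z=(z_1,z_2).
\]
Each $z_k$ is the integral of $f$ against a fixed bounded function. If we identify $z$ with the function equal to $z_k$ on $J_k$, then $\FF(z)=F(z)$.

Let $\OO$ be the open subset of $X$ given by
\[
\|m\|<M-1,\qquad\|\om\|<\eta^{2/3},\qquad\|Z\|<\eta^{13/2},\qquad u^\pm<\la+\tfrac32\ \text{ for }y\in J'.
\]
Let $\Sol$ be the set of nonnegative solutions on $[0,\infty)$ that satisfy, at all times,
\begin{equation}\label{class}
\|m\|\le M,\qquad\|\om\|\le\eta^{1/2},\qquad\|Z\|\le\tfrac12\eta^6,\qquad u^\pm\le\la+2\ \text{ for }y\in J'.
\end{equation}
These solutions are uniformly bounded, and $\Sol$ is invariant under forward time shifts.

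\begin{lem}\label{lem:global}
{\rm(i)} For every $\zeta\in[-M+2,M-2]^2$, the set $\OO$ contains a state with $|z-\zeta|<\eta$.

{\rm(ii)} Every solution starting in $\OO$ belongs to $\Sol$. For all large $t$ it satisfies $\om=O_*(\eta)$, $Z=O_*(\eta^7)$, and $u^\pm\le\la+1$ for $y\in J'$.

{\rm(iii)} If $f\in\Sol$, then $|z(t)-z(0)|\le\eta$ for $t\le5$, and
\begin{equation}\label{zdot}
|z'-\eps F(z)|\le\eps\delta\qquad\text{for }t\ge5.
\end{equation}
\end{lem}

\begin{proof}
(i) Let $\chi:[0,H]\to[0,1]$ be continuous, equal to $1$ on $J$ and to $0$ on $Y$. Take $v^\pm=b^\pm$, and $u^\pm=a^\pm$ for $y\in Y$. On $J_k$ and the two adjacent intervals of $J'$ take
\[
u^+=a^+\Big(1-\chi+\chi\frac{U^+_{\zeta_k}(x)}{U^+_{\zeta_k}(0)}\Big),\qquad
u^-=a^-\Big(1-\chi+\chi\frac{U^-_{\zeta_k}(x)}{U^-_{\zeta_k}(1)}\Big).
\]
This state lies in $X$ and has $u^\pm\le a^\pm$. By \eqref{U1}--\eqref{U3}, both $m-\zeta$ and $Z$ are $O_*(\eta^{10})$.

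(ii) Suppose that the solution exists and satisfies \eqref{class} on $[0,T]$. By continuation, it is enough to show that all inequalities in \eqref{class} are then strict on $[0,T]$.

The function $g=R|_{J'}$ is bounded by $(\la+2)^2$, so Lemma~\ref{lem:five} is applicable. If $t\le5$, we use it from time $0$, continuing $g$ constantly in time beyond $T$ when $T<5$. It shows that $Z(t)$ and $m(t)-m(0)$ are $O_*(\eta^{13/2})$. If $t\ge5$, we use it on $[t-5,t]$ and obtain
\begin{equation}\label{slow}
Z(t)=O_*(\eta^7),\qquad m'=\eps\big(\FF(m)+O_*(\eta)\big).
\end{equation}
In both cases $P=O_*(\eta^7)$. Since $(\partial_t\pm\partial_x)u^\pm\le P$, for $y\in J'$ we get $u^\pm<\la+2$, and $u^\pm\le\la+1$ when $t\ge1$.

We have $|\FF(m)+\sinh m|\le3K_0\le\sinh M-1$. So \eqref{slow} prevents $m$ from reaching $\pm M$. Moreover, $\FF(m)+\sinh m$ is constant on each $J_k$, and $\sinh'\ge1$. Therefore, for $y,y'\in J_k$ and $t\ge5$,
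\[
|m(t,y)-m(t,y')|\le3\eta^{2/3}e^{-\eps(t-5)}+O_*(\eta).
\]
The same bound holds for $\|\om(t)\|$. This proves (ii).

(iii) The first assertion follows from \eqref{crude}. For the second, note that \eqref{slow} holds for every $f\in\Sol$. Average it over $J_k$ and use $\FF(m)=F(z)+O(\eta^{1/2})$.
\end{proof}

For two solutions $f,\tilde f$ we write $\Delta f=f-\tilde f$, $\Delta z=z-\tilde z$, $\Delta F=F(z)-F(\tilde z)$, and so on. The next lemma says that the history of $z$ determines a solution, up to an exponentially decaying term.

\begin{lem}\label{lem:diff}
For all $f,\tilde f\in\Sol$,
\begin{align}
\|\Delta f(t)\|&\le C_\la\big([\Delta z]_t+e^{-\nu t}\|\Delta f(0)\|\big)&&(t\ge0),\label{d1}\\
|\Delta z'-\eps\Delta F|&\le\eps\delta[\Delta z]_t+C_\la e^{-\nu t}\|\Delta f(0)\|&&(t\ge5).\label{d2}
\end{align}
Here $[\Delta z]_t$ is formed with the Euclidean norm.
\end{lem}

\begin{proof}
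Put
\[
D(t)=|\Delta z(t)|+\|\Delta\om(t)\|+\eta^{-6}\|\Delta Z(t)\|+\eta^{10}\big\|\Delta u(t)|_{J'}\big\|.
\]
Then $C_\la^{-1}\|\Delta f(t)\|\le D(t)\le C_\la\|\Delta f(t)\|$. Let $\varrho(t)$ stand for any quantity of the form $C_\la e^{-\nu t}\|\Delta f(0)\|$. By Gronwall's lemma, $D(t)\le\varrho(t)$ for $t\le5$. Now let $t\ge5$.

Give the triples $(\mu,Z_0,g)$ the norm $\|\mu\|+\eta^{-6}\|Z_0\|+\eta^{10}\|g\|$. The real triples with
\[
\|\mu\|\le M,\qquad\|Z_0\|\le\tfrac12\eta^6,\qquad\|g\|\le(\la+2)^2
\]
form a convex set at distance at least $1/\la$ from the complement of $\mathcal D$. By Lemma~\ref{lem:five}, the maps $\eta^{-6}Z(5)$ and $E(5)$ are holomorphic on $\mathcal D$ and are $O_*(\eta)$ there. By Cauchy's inequality, their Lipschitz constants on this convex set are $O_*(\eta)$. Applying this on $[t-5,t]$, we obtain
\begin{equation}\label{e1}
\eta^{-6}\|\Delta Z(t)\|+\|\Delta E(t)\|\le O_*(\eta)[D]_t.
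\end{equation}

By \eqref{class}, the vertical densities are $O(\eta)$. Hence $P,\tilde P\le1$ and $\|\Delta P(s)\|\le C\eta\|\Delta Z(s)\|\le C\eta^7D(s)$ for all $s\ge0$. Since $\eta^{10}/\nu=\la$, Lemma~\ref{lem:long} on the lines $y\in J'$ gives
\begin{equation}\label{e2}
\eta^{10}\big\|\Delta u(t)|_{J'}\big\|\le\varrho(t)+O_*(\eta^7)[D]_t.
\end{equation}

Next, write $\FF(m)-\FF(\tilde m)$ as the integral of $\FF'\Delta m$ along the segment from $\tilde m$ to $m$. Replacing this segment by the one from $\tilde z$ to $z$ produces an error $O(\eta^{1/2})\|\Delta m\|$. Since $\Delta\om$ has mean zero on each channel, $\FF'(\zeta)\Delta\om=-\cosh(\zeta_k)\Delta\om$ on $J_k$ for every $\zeta\in\R^2$. With \eqref{e1} we conclude that, on $J_k$,
\[
\Delta m'=\eps\big(\Delta F_k-\kappa_k(t)\Delta\om+O_*(\eta^{1/2})[D]_t\big),
\]
where $\kappa_k(t)\ge1$ does not depend on $y$. Separating the mean over $J_k$ from the remainder gives
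\begin{equation}\label{e3}
\Delta z'=\eps\big(\Delta F+O_*(\eta^{1/2})[D]_t\big),\qquad
\Delta\om'=\eps\big(-\kappa_k\Delta\om+O_*(\eta^{1/2})[D]_t\big).
\end{equation}
We integrate the second equation from time $5$. As $\nu\le\eps/2$, this yields
\begin{equation}\label{e4}
\|\Delta\om(t)\|\le\varrho(t)+O_*(\eta^{1/2})[D]_t.
\end{equation}

By \eqref{e1}, \eqref{e2}, and \eqref{e4}, we have $D(t)\le|\Delta z(t)|+\varrho(t)+\frac12[D]_t$ for all $t\ge0$. Taking the weighted supremum gives $[D]_t\le2[\Delta z]_t+\varrho(t)$. This proves \eqref{d1}. Inserted into the first equation of \eqref{e3}, it proves \eqref{d2}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In both theorems the open set of data is $\mathcal U_\la$, for a suitable choice of $K^\pm$ and a sufficiently large $\la$.

\subsection{Multiple steady states (proof of Theorem~\ref{thm:mult})}

Take $K^+=K_0=\sinh(2\pi N)$, $K^-=0$, and $M=2\pi N+2$. For $j=0,\dots,N-1$, the function $2K^+\sin\zeta-\sinh\zeta$ is positive at $2\pi j+\pi/2$ and negative at $2\pi j+\pi$. Let $\zeta_j$ be a zero between these points, so that $\cos\zeta_j<0$. Then $z^j=(\zeta_j,\zeta_j)$ is a zero of $F$, and
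\[
F'(z^j)=K^+\cos\zeta_j\begin{pmatrix}1&1\\1&1\end{pmatrix}-\cosh\zeta_j\begin{pmatrix}1&0\\0&1\end{pmatrix}
\]
is symmetric with eigenvalues at most $-1$. Choose $r\in(0,1)$, independent of $\la$, such that
\begin{equation}\label{mono}
\big(F(z)-F(\tilde z)\big)\cdot(z-\tilde z)\le-\tfrac12|z-\tilde z|^2
\end{equation}
in each of the disjoint discs $B_j=\{|z-z^j|\le r\}$.

For large $\la$, the open set $\OO_j=\{f\in\OO:|z-z^j|<r/2\}$ is nonempty by Lemma~\ref{lem:global}. A solution starting there belongs to $\Sol$ and has $|z-z^j|<r/2+\eta$ for $t\le5$. For $t\ge5$, as long as $z\in B_j$, the inequalities \eqref{zdot} and \eqref{mono} give
\[
\frac{d}{dt}|z-z^j|\le\eps\big(-\tfrac12|z-z^j|+\delta\big)
\]
almost everywhere. Hence $z(t)\in B_j$ for all $t$, and $\limsup_{t\to\infty}|z(t)-z^j|\le2\delta$.

Let $f,\tilde f\in\Sol$ be such that $z$ and $\tilde z$ stay in $B_j$. By \eqref{d2} and \eqref{mono},
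\[
\frac{d}{dt}|\Delta z|\le-\frac\eps2|\Delta z|+\eps\delta[\Delta z]_t+C_\la e^{-\nu t}\|\Delta f(0)\|\qquad(t\ge5).
\]
Since $\nu\le\eps/4$, integration gives
\[
|\Delta z(t)|\le4\delta[\Delta z]_t+C_\la e^{-\nu t}\|\Delta f(0)\|.
\]
For $t\le5$ this holds by Gronwall's lemma. Taking the weighted supremum, absorbing the first term on the right, and using \eqref{d1}, we arrive at
\begin{equation}\label{contr}
\|f(t)-\tilde f(t)\|\le C_\la e^{-\nu t}\|f(0)-\tilde f(0)\|,\qquad t\ge0.
\end{equation}

Let $f$ start in $\OO_j$, and apply \eqref{contr} with $\tilde f=f(\cdot+s)$ for arbitrary $s\ge0$. As $f$ is bounded, $f(t)$ converges uniformly to some $f^j\in X$. The time shifts of $f$ converge uniformly to the constant function $f^j$, so $f^j$ is a steady state. It has $|z-z^j|\le2\delta$, and Lemma~\ref{lem:global}(ii) shows that $f^j\in\OO_j$. Thus $\OO_j$ is a neighborhood of $f^j$, and \eqref{contr} with $\tilde f=f^j$ proves exponential stability. The steady states $f^0,\dots,f^{N-1}$ are distinct because the discs $B_j$ are disjoint. They are strictly positive because the data are. \qed

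\subsection{Oscillations (proof of Theorem~\ref{thm:osc})}

Take $K_0=M=4$ and
\[
r=\la^{-2},\qquad K^+=1+r^2/10,\qquad K^-=2K^+.
\]
The dependence of $K^\pm$ on $\la$ is allowed, since the results of Section~\ref{sec:red} are uniform in $K^\pm$. Now \eqref{F} reads
\[
F(z)=K^+\begin{pmatrix}\sin z_2\\-\sin z_1\end{pmatrix}+\begin{pmatrix}K^+\sin z_1-\sinh z_1\\K^+\sin z_2-\sinh z_2\end{pmatrix}.
\]
In particular,
\begin{equation}\label{rot}
F(0)=0,\qquad F'(z)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}+O(r^2)\quad\text{for }|z|\le2r.
\end{equation}

\paragraph{Part (i)}
Let $W(z)=4-2\cos z_1-2\cos z_2=|z|^2+O(|z|^4)$, and consider the compact annulus
\[
\mathcal A=\{z:\ |z|\le2r,\ r^2/4\le W(z)\le r^2\}.
\]
For $|z|\le2r$,
\[
\nabla W\cdot F=2\sum_{k=1}^2\sin z_k\,(K^+\sin z_k-\sinh z_k)=\frac{r^2}{5}|z|^2-\frac23(z_1^4+z_2^4)+O(r^6).
\]
We use $\frac12|z|^4\le z_1^4+z_2^4\le|z|^4$. On the outer boundary of $\mathcal A$ the expression is at most $-\frac2{15}r^4+O(r^6)$. On the inner boundary it is at least $\frac1{120}r^4+O(r^6)$. The error $\delta$ in \eqref{zdot} is exponentially small in $\la$ and does not affect these signs. So for $f\in\Sol$ the curve $z(t)$ cannot leave $\mathcal A$ at a time $t\ge5$.

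By Lemma~\ref{lem:global}, the states in $\OO$ with $|z-(3r/4,0)|<\eta$ form a nonempty open set. Solutions starting there belong to $\Sol$ and have $z(t)\in\mathcal A$ for all $t\ge0$. By \eqref{zdot} and \eqref{rot}, the polar angle $\vartheta$ of $z$ satisfies
\begin{equation}\label{angle}
\vartheta'=-\eps\big(1+O(r^2)+O(\delta/r)\big)\le-\eps/2\qquad(t\ge5).
\end{equation}
Thus $z(t)$ winds around the annulus forever and has no limit. A bounded solution converging in the sense of distributions would converge weakly-$*$ in $L^\infty(\Omega)$, and then $z(t)$ would converge. This proves (i).

\paragraph{Part (ii)}
Let $\mathcal E$ be the set of nonnegative solutions defined for all $t\in\R$ that satisfy \eqref{class} and $z\in\mathcal A$ at all times. It is invariant under time shifts. Put $\mathcal C=\{z(0):f\in\mathcal E\}$.

\smallskip
\emph{Claim 1. The set $\mathcal C$ is nonempty and compact.}

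Let $f_n\in\Sol$ be any sequence whose curves $z$ stay in $\mathcal A$. By \eqref{mdot}, these curves are uniformly Lipschitz. So along a subsequence the curves $z$ of the shifted solutions $f_n(\cdot+n)$ converge locally uniformly on $\R$. Fix $s>0$ and apply \eqref{d1} to $f_n(\cdot+n-s)$ and $f_l(\cdot+l-s)$. Along the subsequence, for $0<T\le s$,
\[
\limsup_{n,l\to\infty}\ \sup_{|t|\le T}\|f_n(t+n)-f_l(t+l)\|\le C_\la e^{-\nu(s-T)}.
\]
Letting $s\to\infty$, we see that the subsequence converges uniformly on bounded time intervals. Its limit belongs to $\mathcal E$.

Taking all $f_n$ equal to one solution from Part~(i) shows that $\mathcal E$ is nonempty. Taking $f_n=\hat f_n(\cdot-n)$ with arbitrary $\hat f_n\in\mathcal E$ shows that $\mathcal C$ is compact.

\smallskip
\emph{Claim 2. For $f,\tilde f\in\mathcal E$ we have $\|\Delta f(0)\|\le C_\la|\Delta z(0)|$.}

Let $Q(t)=\sup_{s\le t}e^{-\nu(t-s)}|\Delta z(s)|$, which is finite. We apply Lemma~\ref{lem:diff} with the initial time tending to $-\infty$ and obtain
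\[
\|\Delta f(t)\|\le C_\la Q(t),\qquad|\Delta z'-\eps\Delta F|\le\eps\delta Q(t)\qquad(t\in\R).
\]
By \eqref{rot}, $|\Delta F\cdot\Delta z|\le Cr^2|\Delta z|^2$. Moreover, $C\eps r^2=C\nu\la^{-2}\le\nu/2$. Hence
\[
\frac{d}{dt}|\Delta z|\ge-\frac\nu2|\Delta z|-\eps\delta Q(t).
\]
For $t\le0$ we have $Q(t)\le e^{-\nu t}Q(0)$. Integrating backwards from $0$ to $s\le0$ gives
\[
|\Delta z(s)|\le e^{-\nu s/2}|\Delta z(0)|+\eps\delta Q(0)\int_s^0e^{\nu(t-s)/2}e^{-\nu t}dt
\le e^{-\nu s}\big(|\Delta z(0)|+2\la^2\delta\,Q(0)\big).
\]
Thus $Q(0)\le|\Delta z(0)|+2\la^2\delta\,Q(0)$. For large $\la$ this implies $Q(0)\le2|\Delta z(0)|$, and the claim follows.

\smallskip
By Claim 2 and shift invariance, there is a Lipschitz map $\Psi:\mathcal C\to X$ such that $f(t)=\Psi(z(t))$ for all $f\in\mathcal E$ and $t\in\R$. By \eqref{mdot}, $z'(t)$ is a continuous affine function of $f(t)$. So all these curves solve one equation $z'=\Xi(z)$, where $\Xi$ is Lipschitz on $\mathcal C$. By \eqref{angle}, $\Xi$ has no zeros in $\mathcal C$.

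Extend $\Xi$ to a Lipschitz vector field on $\R^2$. The set $\mathcal C$ is nonempty, compact, invariant under its flow, and free of equilibria. By the Poincar\'e--Bendixson theorem, $\mathcal C$ contains a nonconstant periodic orbit. Choose $f\in\mathcal E$ with $z(0)$ on this orbit. Then $f(t)=\Psi(z(t))$ is periodic in time and is not a steady state. It is strictly positive because the data are. \qed

\end{document}
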